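\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\LLL{{\mathcal L}}
\def\AAA{{\mathcal A}}
\def\III{{\mathcal I}}
\def\HHH{{\mathcal H}}
\def\xx{{\mathbf x}}
\def\aa{{\mathbf a}}
\def\des{\mathrm{des}}
\def\maj{\mathrm{maj}}
\def\Hilb{\mathrm{Hilb}}
\def\SP{\#\mathsf{P}}

\begin{document}

\title{Counting $P$-partitions with a forbidden subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}

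\begin{abstract}
We settle, for every finite poset $Q$, the complexity of counting linear extensions of posets with no induced copy of $Q$. The problem is solvable in polynomial time if $Q$ embeds in the disjoint union of the poset $N$ with an antichain, and is $\SP$-complete otherwise. The same condition separates, unconditionally, polynomial from exponential size for monotone circuits computing $P$-partition generating functions.
\end{abstract}

\maketitle

\section{Introduction}

For which posets $P$ can one count the linear extensions? F\'eray and Reiner \cite{FR} found a product formula for their \emph{forests with duplications}, characterized these posets by forbidden induced subposets, and asked for further posets whose $P$-partition ring has a computable Hilbert series \cite[Problem 12.1]{FR}. We find a new family of such posets. We then show that, among classes defined by one forbidden induced subposet, this family contains every tractable case.

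We begin with the known cases, state the classification for linear extensions, and then give its refinement to generating functions.

\subsection{Known cases}
All posets are finite, and all subposets are induced. Call $P$ \emph{$Q$-free} if no subposet of $P$ is isomorphic to $Q$. Write $\LLL(P)$ for the set of linear extensions of $P$.

Computing $|\LLL(P)|$ is $\SP$-complete by a theorem of Brightwell and Winkler \cite{BW}, and the fastest known general algorithms take exponential time \cite{Oka}. Two classical polynomial cases are defined by a forbidden subposet.
\begin{enumerate}
\item[$\bullet$] The posets of bounded width are those avoiding a fixed antichain. They have polynomially many order ideals \cite{AC}.
\item[$\bullet$] The \emph{series-parallel} posets are those built from points by disjoint unions and ordinal sums. They are the $N$-free posets \cite{VTL}, where $N$ has four elements and exactly the relations
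$$
a<c, \qquad b<c, \qquad b<d.
$$
\end{enumerate}
(Some authors, as in \cite{FM}, use ``$N$-free'' for a weaker condition on the Hasse diagram.) Polynomial algorithms are also known for posets obtained by substitution from posets of bounded width \cite{Mohring}, and for Hasse diagrams of bounded treewidth \cite{KKS}. In the other direction, Dittmer and Pak \cite{DP} proved $\SP$-completeness for posets of height two, for incidence posets of graphs, and for posets of dimension two. See Chan and Pak \cite[\S 12.1]{CP} for a survey.

These results leave undecided the case where $Q$ is a disjoint union of zigzags, apart from antichains and the subposets of $N$.

\subsection{Counting linear extensions}
Let $N_k$ be the disjoint union of $N$ with an antichain of $k$ elements. Our main result is the following. Completeness is with respect to polynomial-time Turing reductions.

\begin{theorem}
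\label{thm:dichotomy}
Fix a poset $Q$.
\begin{enumerate}
\item[(i)] If $Q$ is a subposet of $N_k$ for some $k$, then $|\LLL(P)|$ can be computed for $Q$-free posets $P$ with $n$ elements in time $n^{O(k+1)}$.
\item[(ii)] Otherwise, computing $|\LLL(P)|$ for $Q$-free posets $P$ is $\SP$-complete.
\end{enumerate}
\end{theorem}

This is an analogue for linear extensions of the classification of graph colouring with one forbidden induced subgraph \cite{KKTW}. The $N_k$-free posets include all series-parallel posets and all posets of width at most $k+1$, but they go well beyond these.

\begin{example}
Take a finite projective plane, and put a point below a line when they are \emph{not} incident. A copy of $N$ consists of two points and two lines. At most one further point and one further line are incomparable with all four, so this poset is $N_3$-free. It does not decompose by substitution, and its width and the treewidth of its Hasse diagram grow with the order of the plane.
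\end{example}

\subsection{Generating functions}
Let $P$ be a poset on $\{1,2,\ldots,n\}$. As in \cite{FR}, a \emph{$P$-partition} is a map $f:P\to\NN$ such that $i<_P j$ implies $f(i)\geq f(j)$, with strict inequality when $i>j$ as integers. Let $\AAA(P)$ be the set of these. The finest generating function for those with values at most $m$ is
$$
\Phi_{P,m}:=\sum_{\substack{f\in\AAA(P)\\ \max f\leq m}}\ \prod_{p\in P} y_{p,f(p)} .
$$
Setting $y_{p,j}=x_p^j$ gives a truncation of the multigraded Hilbert series of the $P$-partition ideal $\III_P$ of \cite[\S 9]{FR}. For a natural labelling, this ideal is the whole $P$-partition ring $R_P$.

A \emph{monotone circuit} computes a polynomial from variables and nonnegative constants by a sequence of additions and multiplications. Its \emph{size} is the number of steps, or \emph{gates}, inputs included.

\begin{theorem}
\label{thm:circuit}
If $P$ is an $N_k$-free poset on $\{1,2,\ldots,n\}$, with any labelling, then $\Phi_{P,m}$ has a monotone circuit of size $(m+n+1)^{O(k+1)}$. The circuit can be constructed within the same time bound.
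\end{theorem}

\begin{corollary}
\label{cor:maj}
For such $P$, one can compute
$$
\sum_{w\in\LLL(P)}u^{\des(w)}q^{\maj(w)},\qquad \Hilb(R_P,q),\qquad \Hilb(\III_P,q)
$$
in time $n^{O(k+1)}$.
\end{corollary}

Theorem~\ref{thm:circuit} has a converse that needs no assumption from complexity theory.

\begin{theorem}
\label{thm:lower}
Suppose that $Q$ is a subposet of no $N_k$. Then there is a constant $c>0$ such that, for infinitely many $n$, some naturally labelled $Q$-free poset $P$ on $n$ elements and some $m\leq 2n+1$ require size at least $2^{cn}$ in any monotone circuit for $\Phi_{P,m}$.
\end{theorem}

\subsection{The method}
The heart of the paper is Theorem~\ref{thm:circuit}. The algorithm for bounded width follows a linear extension through time and records the order ideal used so far. For an $N_k$-free poset there can be exponentially many such ideals.

Instead we stop at a moment when the largest family of unused elements with pairwise disjoint principal ideals has size exactly $k+2$. This attention to disjoint connected ideals was suggested by \cite{FR}. At such a moment one can cut off a series-parallel order ideal, and record its effect on the rest of the poset using $O(k+1)$ elements and times. The cut need not remove all of the used elements, and this is what keeps the number of cases small.

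Sections~\ref{sec:schedules} through \ref{sec:recurrence} prove Theorem~\ref{thm:circuit} and Corollary~\ref{cor:maj}. Section~\ref{sec:interval} supplies the one hardness result that we need beyond \cite{DP}, and Section~\ref{sec:classification} completes the proof of Theorem~\ref{thm:dichotomy}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:questions} lists some open problems.

\section{Schedules}
\label{sec:schedules}

We first recast $P$-partitions so that no ties occur. Fix $P$ on $\{1,2,\ldots,n\}$ with $n\geq2$, fix $m$, and put $T:=(m+1)n$.

\begin{definition}
A \emph{schedule} of a subposet $F\subseteq P$ is a map $\tau:F\to\{1,2,\ldots,T\}$ such that
\begin{enumerate}
\item[$\bullet$] $\tau(p)\equiv p \pmod n$ for all $p$ in $F$, and
\item[$\bullet$] $p<_P p'$ implies $\tau(p)<\tau(p')$.
\end{enumerate}
We call $\tau(p)$ the \emph{time} of $p$. The \emph{weight} of $\tau$ is $\prod_{p\in F}w_p(\tau(p))$, where
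$$
w_p\big((m-j)n+p\big):=y_{p,j}\qquad\text{for } 0\leq j\leq m,
$$
and $w_p$ vanishes at all other times. We set $\max\tau(\varnothing):=0$.
\end{definition}

Schedules are injective, because of the congruence. The substitution $\tau(p)=(m-f(p))n+p$ is a bijection from the $P$-partitions with values at most $m$ to the schedules of $P$. Hence $\Phi_{P,m}$ is the total weight of the schedules of $P$.

An $N$-free poset with at least two elements is either disconnected or an ordinal sum of two nonempty posets \cite{VTL}. So every nonempty $N$-free poset is uniquely an ordinal sum of subposets, each of which is a single point or is disconnected. We call these its \emph{layers}.

The next lemma is the usual dynamic program for series-parallel posets, with some side conditions.

\begin{lemma}
\label{lem:sp}
Let $E\subseteq P$ be $N$-free, and let $Y_1,\ldots,Y_r$ be subsets of $E$. Prescribe a set of permitted values for each $\tau(p)$ and for each $\max\tau(Y_j)$. Then the total weight of the permitted schedules $\tau$ of $E$ has a monotone circuit that can be built in time $T^{O(r+1)}$.
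\end{lemma}

\begin{proof}
First let $r=0$, and build $E$ from points by binary disjoint unions and ordinal sums. For each poset arising along the way, and each pair $\alpha\leq\beta$, compute the total weight of its permitted schedules with least time $\alpha$ and greatest time $\beta$. For a disjoint union, this is a sum of products of the corresponding quantities for the two parts. For an ordinal sum, keep only the terms in which the lower part ends before the upper part begins.

For general $r$, sort the schedules by the element of each nonempty $Y_j$ at which the maximum is attained, and by its time. There are at most $(nT)^r$ cases, and in each of them only the times of individual elements are restricted.
\end{proof}

\section{Fronts}
\label{sec:fronts}

In this section and the next, $P$ is $N_k$-free and
$$
K:=k+2 .
$$
A \emph{filter} is the complement of an order ideal. For a filter $F$ of $P$ and $y$ in $F$, let $\mu_F(y)$ be the set of minimal elements of $F$ lying weakly below $y$. Call two elements \emph{independent} in $F$ if these sets are disjoint, that is, if their principal ideals in $F$ are disjoint. Independent elements are incomparable.

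Suppose that $z_1,\ldots,z_K$ are pairwise independent in $F$, and put
$$
U_i:=\mu_F(z_i),\qquad M_i:=\{y\in F:\mu_F(y)\subseteq U_i\}.
$$
Then $M_i$ is an order ideal of $F$ whose set of minimal elements is $U_i$. It is $N$-free, since choosing one element from each of the other sets $U_l$ gives an antichain of size $k+1$ incomparable with all of $M_i$.

Call a layer of $M_i$ \emph{full} if each of its elements $y$ has $\mu_F(y)=U_i$. Every layer other than the lowest is full. The lowest layer is full if it is a single point. If the lowest layer is disconnected, then none of its elements has $\mu_F(y)=U_i$.

\begin{definition}
A \emph{front} of $F$ is a set $\{B_1,\ldots,B_K\}$ in which $B_i$ is a full layer of $M_i$, for some choice of $z_1,\ldots,z_K$ as above. The $B_i$ are its \emph{blocks}. Associated with a front are the sets
$$
\begin{aligned}
L_i&:=\text{the union of the layers of $M_i$ below $B_i$},\\
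D&:=\{y\in F:\mu_F(y)\cap(U_1\cup\cdots\cup U_K)=\varnothing\},\\
E&:=D\sqcup L_1\sqcup\cdots\sqcup L_K,\\
F'&:=F\setminus E .
\end{aligned}
$$
The \emph{frame} of the front is the tuple $(F';B_1,\ldots,B_K)$.
\end{definition}

Any one element of $B_i$ determines $U_i$, $M_i$ and $B_i$. Thus $F$ has at most $n^K$ fronts, and they are easy to list.

\begin{example}
Let $P$ consist of two chains $c_1<\cdots<c_r$ and $e_1<\cdots<e_r$, joined by elements $v_j$ with $c_j<v_j<e_j$, where $r\geq5$. The elements incomparable with any given element form a disjoint union of a forest and a dual forest. So $P$ is $N_1$-free, and $K=3$.

The filter $F=P\setminus\{c_1,c_2,c_3\}$ has minimal elements $v_1,v_2,v_3,c_4$. One of its fronts is
$$
B_1=\{v_2\},\qquad B_2=\{v_3\},\qquad B_3=\{v_4\}\sqcup\{c_j,v_j:j\geq5\}.
$$
Here $L_1=L_2=\varnothing$, $L_3=\{c_4\}$ and $D=\{v_1,e_1\}$. The other elements $e_2,\ldots,e_r$ of $F'$ all lie above $B_1$.
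\end{example}

The last observation is an instance of part (iv) below, which is the key use of $N_k$-freeness.

\begin{lemma}
\label{lem:front}
Every front of $F$ has these properties.
\begin{enumerate}
\item[(i)] The set $E$ is an $N$-free order ideal of $F$.
\item[(ii)] Every element of $L_i$ is below every element of $B_i$, and $L_i\cup B_i$ is an order ideal of $F$.
\item[(iii)] A minimal element $x$ of $F$ either lies in $E$ or forms a block $\{x\}$.
\item[(iv)] Each element of $F'$ outside the blocks lies above all elements of some block.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $D,L_1,\ldots,L_K$ are disjoint order ideals of $F$, so there are no relations between them. Each $L_i$ lies in the $N$-free poset $M_i$. The set $D$ is $N$-free, because it is incomparable with the antichain $U_1\cup\cdots\cup U_K$. Since $N$ is connected, (i) follows.

Part (ii) is the definition of layers. For (iii), a minimal element outside $D$ lies in the lowest layer of some $M_i$. That layer either lies in $L_i$, or is full and hence a single point.

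For (iv), let $y$ in $F'$ lie outside the blocks. If $y$ is in some $M_i$, it is in a layer above $B_i$ and we are done. Otherwise, since $y$ is not in $D$, there are an index $i$ and elements
$$
b\in\mu_F(y)\cap U_i,\qquad a\in\mu_F(y)\setminus U_i .
$$
Both lie strictly below $y$. Suppose for contradiction that each block $B_l$ contains an element $d_l$ that is not below $y$. Recall that $\mu_F(d_l)=U_l$.

We have $b\leq d_i$, and $b\neq d_i$ because $b<y$. The element $a$ is incomparable with $b$ and with $d_i$, since it is minimal and not in $U_i$. Also $y$ is not below $d_i$, since $a<y$. Thus $\{a,b,y,d_i\}$ is a copy of $N$.

At least $K-2=k$ indices $l\neq i$ have $a\notin U_l$. For these $l$, the elements $d_l$ are independent of one another and of $a$, $b$ and $d_i$. They are not below $y$ by assumption, and not above $y$ because $b\notin U_l$. This gives a copy of $N_k$, a contradiction.
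\end{proof}

Although $P$ may have exponentially many filters, all of their fronts together give only a few frames.

\begin{lemma}
\label{lem:frame}
Let $(F';B_1,\ldots,B_K)$ be a frame, and let $X_i$ be the set of minimal elements of $B_i$.
\begin{enumerate}
\item[(i)] Each $B_i$ is an order ideal of $F'$, and the set of minimal elements of $F'$ is $X_1\sqcup\cdots\sqcup X_K$.
\item[(ii)] Either $B_i=X_i$ is a single point, or $|X_i|\geq2$ and
$$
B_i=\{y\in F':\mu_{F'}(y)\subsetneq X_i\}.
$$
\item[(iii)] As $F$ ranges over all filters of $P$, at most $(2n)^K$ frames occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:front}(ii),(iv).

For (ii), a block that is not a point is disconnected, so each of its elements has $\mu_{F'}(y)\subsetneq X_i$. An element of another block $B_l$ has $\mu_{F'}(y)\subseteq X_l$. An element outside the blocks has $\mu_{F'}(y)\supseteq X_l$ for some $l$, by Lemma~\ref{lem:front}(iv). In neither case is $\mu_{F'}(y)$ a proper subset of $X_i$.

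For (iii), define filters $G_i$ of $P$ as follows. If $L_i$ is nonempty, choose a maximal element $a_i$ of $L_i$ and put $G_i:=P_{>a_i}$. If $L_i$ is empty, then $B_i=\{a_i\}$ is a point, and we put $G_i:=P_{\geq a_i}$. In both cases $B_i\subseteq G_i\subseteq F$, and $G_i$ misses $L_i$. For every $y$ in $G_i$ the set $\mu_F(y)$ meets $U_i$, so $G_i$ also misses $D$ and every $M_l$ with $l\neq i$. By Lemma~\ref{lem:front}(iv), therefore,
$$
F'=G_1\cup\cdots\cup G_K,
$$
and $X_i$ is the set of minimal elements of $F'$ lying in $G_i$. By (ii), the $G_i$ determine the frame. There are at most $2n$ possibilities for each $G_i$.
\end{proof}

We now attach fronts to schedules. Given a schedule $\tau$ of $F$ and $0\leq s\leq T$, let $\nu(s)$ be the largest number of elements $y$ with $\tau(y)>s$ that are pairwise independent in $F$. Independence here always refers to the whole of $F$. Since $\tau$ is injective,
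\begin{equation}
\label{eq:steps}
\nu(s-1)-\nu(s)\in\{0,1\},\qquad \nu(T)=0 .
\end{equation}
Say that a front is \emph{open at $s$} if
$$
\max\tau(E)\leq s\qquad\text{and}\qquad \max\tau(B_i)>s\ \text{ for all } i .
$$

\begin{proposition}
\label{prop:open}
One has $\nu(s)=K$ if and only if some front of $F$ is open at $s$. This front is then unique. Furthermore, for $s\geq1$, one then has $\nu(s-1)=K+1$ if and only if $\max\tau(D)=s$.
\end{proposition}

\begin{proof}
Call $y$ \emph{late} if $\tau(y)>s$.

Assume that $\nu(s)=K$. Choose pairwise independent late elements $z_1,\ldots,z_K$ with $\sum_i|\mu_F(z_i)|$ as small as possible. Then every late $y$ in $M_i$ has $\mu_F(y)=U_i$. Hence the lowest layer $B_i$ of $M_i$ that contains a late element is full. No element of $L_i$ is late, by the choice of $B_i$. No element of $D$ is late, since $\nu(s)=K$. So this front is open at $s$.

Conversely, assume that a front is open at $s$. All late elements lie in $F'$, so by Lemma~\ref{lem:front}(iv) each late $y$ has $\mu_F(y)\supseteq U_l$ for some $l$. Each $U_l$ equals $\mu_F(y)$ for some late $y$. It follows that $\nu(s)=K$. It also follows that the $U_l$ are the inclusion-minimal sets of the form $\mu_F(y)$ with $y$ late. As $B_l$ is the lowest layer of $M_l$ containing a late element, the front is unique.

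Finally, $\nu(s-1)=K+1$ holds exactly when some $x$ with $\tau(x)=s$ is independent of $K$ pairwise independent late elements. The sets $\mu_F(y)$ of such $K$ elements together contain all the $U_l$, so $x$ lies in $D$. Conversely, any $x$ in $D$ is independent of all elements of the blocks.
\end{proof}

\section{The recurrence, and proof of Theorem~\ref{thm:circuit}}
\label{sec:recurrence}

\begin{definition}
A \emph{state} $\Sigma$ consists of a filter $F$, a time $s$ in $\{0,1,\ldots,T\}$, and possibly some further data. It is of one of two kinds.
\begin{enumerate}
\item[$\bullet$] A \emph{plain} state $(F,s)$ has no further data. Put $b(x):=s$ for each minimal element $x$ of $F$.
\item[$\bullet$] A \emph{framed} state has a frame $(F;B_1,\ldots,B_K)$ and times $b_1,\ldots,b_K$ in $\{0,1,\ldots,s\}$. Put $b(x):=b_i$ for each minimal element $x$ of $B_i$.
\end{enumerate}
A schedule $\tau$ of $F$ is \emph{admissible} for $\Sigma$ if
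\begin{enumerate}
\item[(A)] $\tau(x)>b(x)$ for every minimal element $x$ of $F$, and
\item[(B)] in the framed case, $\max\tau(B_i)>s$ for every $i$.
\end{enumerate}
Let $Z(\Sigma)$ be the total weight of the admissible schedules.
\end{definition}

Thus $\Phi_{P,m}=Z(P,0)$, and $Z(\varnothing,s)=1$. There are two recurrences, according to the number of minimal elements of $F$.

\begin{proposition}
\label{prop:narrow}
If the filter $F$ of a state $\Sigma$ is nonempty and has at most $K$ minimal elements, then
$$
Z(\Sigma)=\sum_{x\text{ minimal in }F}\ \sum_{s'>s}w_x(s')\,Z(F\setminus\{x\},s').
$$
\end{proposition}

\begin{proof}
If $\Sigma$ is framed, then every block is a single point, by Lemma~\ref{lem:frame}(i),(ii). So for both kinds of state, admissibility says that all times exceed $s$. Now sort the schedules by their earliest element and its time.
\end{proof}

For the second recurrence, fix a state $\Sigma$ whose filter $F$ has more than $K$ minimal elements. Consider
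\begin{enumerate}
\item[$\bullet$] a front $\{B'_1,\ldots,B'_K\}$ of $F$, with its associated sets $L_l$, $D$, $E$ and $F'$, and
\item[$\bullet$] times $s'\geq s$ and $b'_1,\ldots,b'_K\leq s'$.
\end{enumerate}
These give a framed state $\Sigma'$ with filter $F'$. We fix one numbering of the blocks of each front. Let $C(\Sigma,\Sigma')$ be the total weight of the schedules $\sigma$ of $E$ such that
\begin{enumerate}
\item[(a)] $\max\sigma(E)\leq s'$, and if $s'>s$ then $\max\sigma(D)=s'$;
\item[(b)] $\max\sigma(L_l)=b'_l$ for every $l$;
\item[(c)] $\sigma(x)>b(x)$ for every minimal element $x$ of $F$ lying in $E$;
\item[(d)] if $\Sigma$ is framed, $\max\sigma(B_i)>s$ for every block $B_i$ of $\Sigma$ contained in $E$.
\end{enumerate}

\begin{proposition}
\label{prop:wide}
With this notation,
$$
Z(\Sigma)=\sum_{\Sigma'}C(\Sigma,\Sigma')\,Z(\Sigma'),
$$
and each $F'$ that occurs is strictly smaller than $F$.
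\end{proposition}

\begin{proof}
By Lemma~\ref{lem:front}(iii), at most $K$ minimal elements of $F$ lie in $F'$. This gives the last assertion. The identity is proved in three steps.

\vskip.1in
\noindent
{\sf Step 1: each admissible schedule selects one front and one time.}
Let $\tau$ be admissible for $\Sigma$. Then $\nu(s)\geq K$. In the plain case, the minimal elements of $F$ show this. In the framed case, the latest elements of the blocks $B_i$ show it, since by Lemma~\ref{lem:frame}(i) they are pairwise independent in $F$.

Let $s'\geq s$ be the least time with $\nu(s')\leq K$. By \eqref{eq:steps}, it is the unique time $s'\geq s$ such that $\nu(s')=K$ and either $s'=s$ or $\nu(s'-1)=K+1$. By Proposition~\ref{prop:open}, there is therefore exactly one pair, consisting of a front and a time $s'\geq s$, such that
\begin{equation}
\label{eq:select}
\text{the front is open at $s'$, and either $s'=s$ or $\max\tau(D)=s'$.}
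\end{equation}
Put $b'_l:=\max\tau(L_l)$. In this way $\tau$ selects one state $\Sigma'$.

\vskip.1in
\noindent
{\sf Step 2: the selection conditions factor.}
Fix $\Sigma'$. We claim that the schedules $\tau$ of $F$ satisfying \eqref{eq:select} and $\max\tau(L_l)=b'_l$ for all $l$ are exactly the unions of a schedule $\sigma$ of $E$ satisfying (a) and (b) with a schedule $\tau'$ admissible for $\Sigma'$.

The restrictions of such a $\tau$ have these properties, by Lemma~\ref{lem:front}(ii). Conversely, given $\sigma$ and $\tau'$, we need only check the relations $x<y$ with $x$ in $E$ and $y$ in $F'$. If $y$ is in a block $B'_l$, then $x$ is in $L_l$, and $\sigma(x)\leq b'_l<\tau'(y)$. Otherwise $y$ is above all of some block $B'_l$, by Lemma~\ref{lem:front}(iv), and then
$$
\sigma(x)\leq s'<\max\tau'(B'_l)<\tau'(y).
$$

\vskip.1in
\noindent
{\sf Step 3: the old conditions do not constrain $\tau'$.}
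It remains to show that such a union $\tau$ is admissible for $\Sigma$ if and only if $\sigma$ satisfies (c) and (d). These conditions are clearly necessary, so we check that the remaining instances of (A) and (B) hold automatically.

A minimal element $x$ of $F$ outside $E$ forms a block of $\Sigma'$, by Lemma~\ref{lem:front}(iii). Hence $\tau(x)>s'\geq s\geq b(x)$, as (A) requires.

Next let $B_i$ be a block of $\Sigma$ not contained in $E$, and let $X_i$ be its set of minimal elements. As $B_i$ is an order ideal of $F$, it contains a minimal element $z$ of $F'$, which lies in some block $B'_l$. We claim that $B'_l\subseteq B_i$.

If $B_i$ is a single point, then $z$ is minimal in $F$, and $B'_l=\{z\}$ by Lemma~\ref{lem:front}(iii). Otherwise, apply Lemma~\ref{lem:frame}(ii) to the frame of $\Sigma$. Since $B'_l$ is a full layer, every $y$ in $B'_l$ has
$$
\mu_F(y)=\mu_F(z)\subsetneq X_i,
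$$
and so lies in $B_i$. This proves the claim. Consequently
$$
\max\tau(B_i)\geq\max\tau(B'_l)>s'\geq s,
$$
as (B) requires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Start from the plain state $(P,0)$ and apply Propositions~\ref{prop:narrow} and \ref{prop:wide} repeatedly, computing each state only once. The filter shrinks at every step, so the process terminates.

Every other plain state that occurs comes from a filter with at most $K$ minimal elements by deleting one element. There are $T^{O(K)}$ such states. By Lemma~\ref{lem:frame}(iii), there are at most $(2n)^K(T+1)^{K+1}$ framed states. Each recurrence has $T^{O(K)}$ terms.

Each coefficient $C(\Sigma,\Sigma')$ is a sum over schedules of the $N$-free poset $E$, subject to conditions on individual times and on at most $2K+1$ maxima. Lemma~\ref{lem:sp} computes it with $T^{O(K)}$ gates. No subtraction is used anywhere.
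\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maj}]
Stanley's theory \cite[\S 8]{Stanley} gives
$$
\sum_{m\geq0}u^m\,\Phi_{P,m}\Big|_{y_{p,j}=q^j}
=\frac{\sum_{w\in\LLL(P)}u^{\des(w)}q^{\maj(w)}}{(1-u)(1-uq)\cdots(1-uq^n)} .
$$
The numerator has degree less than $n$ in $u$, so it is determined by the terms with $m<n$. Evaluate the circuits for these in $\ZZ[q]$. Each gate computes the total weight of a set of schedules of a subposet. Its value therefore has degree at most $mn$ and coefficients at most $(m+1)^n$, so all the arithmetic takes polynomial time.

Finally, $\Hilb(\III_P,q)$ is $\sum_w q^{\maj(w)}$ divided by $(1-q)\cdots(1-q^n)$. Relabelling $P$ naturally gives $\Hilb(R_P,q)$.
\end{proof}

For plain counting the hypothesis can be weakened, in a way that includes the substitution result of \cite{Mohring}. Write $R[P_1,\ldots,P_r]$ for the poset obtained by substituting nonempty posets $P_i$ for the elements of $R$. Call a poset \emph{prime} if it has no such expression other than the trivial ones.

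\begin{corollary}
If every prime subposet of $P$ is $N_k$-free, then $|\LLL(P)|$ can be computed in time $n^{O(k+1)}$.
\end{corollary}

\begin{proof}
In polynomial time one can write $P=R[P_1,\ldots,P_r]$ with $r\geq2$, where $R$ is a chain, an antichain, or a prime subposet of $P$; see \cite{Mohring}. Thus $R$ is $N_k$-free. If $C_i$ is a chain with $|P_i|$ elements, then
$$
|\LLL(P)|=\big|\LLL(R[C_1,\ldots,C_r])\big|\cdot\prod_{i=1}^r|\LLL(P_i)| .
$$
Since $N$ is prime and is not a chain, a copy of $N_k$ in $R[C_1,\ldots,C_r]$ would meet each $C_i$ at most once, and would give a copy in $R$. So Corollary~\ref{cor:maj} computes the first factor. Recurse on the $P_i$.
\end{proof}

\section{Interval orders}
\label{sec:interval}

An \emph{interval order} is a poset represented by closed real intervals, with $x<y$ when the interval of $x$ lies entirely to the left of that of $y$. Such a poset has no subposet $\mathbf2+\mathbf2$, the disjoint union of two $2$-element chains. The survey \cite[\S 12.1]{CP} records no result on the complexity of counting their linear extensions, so we prove what we need. The technique of polynomial interpolation is standard, and the product of differences that appears below is the graph polynomial of \cite{AT}.

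\begin{proposition}
\label{prop:interval}
Computing $|\LLL(P)|$ for interval orders $P$ is $\SP$-hard.
\end{proposition}

\begin{proof}
Let $\HHH$ be a list of integer intervals $[i,j]\subseteq\{1,\ldots,r\}$, with repetition allowed. Let $P(\HHH)$ be generated by a chain $c_0<c_1<\cdots<c_r$, together with an element $y$ satisfying $c_{i-1}<y<c_j$ for each member $[i,j]$ of $\HHH$. This is an interval order: represent $c_i$ by $\{i\}$ and $y$ by $[i-\frac23,j-\frac13]$. Put
$$
h:=\prod_{[i,j]\in\HHH}(x_i+x_{i+1}+\cdots+x_j).
$$
For $\aa=(a_1,\ldots,a_r)$, define a linear functional on polynomials by
$$
\Lambda_\aa(\xx^\alpha):=\prod_{i=1}^r(a_i)_{\alpha_i},
\qquad\text{where }(a)_e:=a(a+1)\cdots(a+e-1).
$$

\vskip.1in
\noindent
{\sf Step 1: evaluating $\Lambda_\aa(h)$.}
A linear extension of $P(\HHH)$ assigns each $y$ to a permitted gap of the chain, and then orders each gap arbitrarily. Suppose that the $a_i$ are positive integers, and append $a_i-1$ copies of $[i,i]$ to $\HHH$ for each $i$. The resulting poset has
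$$
\Lambda_\aa(h)\prod_i(a_i-1)!
$$
linear extensions.

For any integer vector $\aa$, the quantity $\Lambda_{\aa+u(1,\ldots,1)}(h)$ is a polynomial in $u$ of degree at most $|\HHH|$. Interpolating from values of $u$ that make all entries positive, we recover its value at $u=0$. So an oracle for interval orders computes $\Lambda_\aa(h)$ in polynomial time, for any integer vector $\aa$ with polynomially bounded entries.

\vskip.1in
\noindent
{\sf Step 2: counting perfect matchings.}
Counting perfect matchings of bipartite graphs is $\SP$-hard \cite{Valiant1}. Take such a graph, with left vertices $1,\ldots,g$, right vertices $g+1,\ldots,2g$, no isolated vertices, and $\ell$ edges. Put $d_v:=1$ for left vertices and $d_v:=\deg(v)-1$ for right vertices, so that $\sum_v d_v=\ell$.

Let $r=4g$. Let $\HHH$ contain $[2v,2v'-1]$ for each edge $v<v'$, and $d_v$ copies of $[2v-1,2v]$ for each vertex $v$. Then
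$$
h=h_0\prod_v(x_{2v-1}+x_{2v})^{d_v},
\qquad h_0:=\prod_{\text{edges }v<v'}(x_{2v}+\cdots+x_{2v'-1}).
$$
Take $a_{2v-1}:=z$ and $a_{2v}:=1-d_v-z$, where $z$ is a parameter.

For a monomial $\xx^\alpha$, put $e_v:=\alpha_{2v-1}+\alpha_{2v}$. The definition of $\Lambda_\aa$ gives
$$
\Lambda_\aa\big((x_{2v-1}+x_{2v})\xx^\alpha\big)=(a_{2v-1}+a_{2v}+e_v)\,\Lambda_\aa(\xx^\alpha).
$$
Iterating, one obtains
$$
\Lambda_\aa\Big(\xx^\alpha\prod_v(x_{2v-1}+x_{2v})^{d_v}\Big)
=\Lambda_\aa(\xx^\alpha)\prod_v(e_v+1-d_v)_{d_v}.
$$
The factor for $v$ is zero if $e_v<d_v$, and is $d_v!$ if $e_v=d_v$. Every monomial of $h_0$ has $\sum_v e_v=\ell=\sum_v d_v$, so only those with $e_v=d_v$ for all $v$ contribute.

For such a monomial, $\Lambda_\aa(\xx^\alpha)$ has degree $\ell$ in $z$, with leading coefficient $\prod_v(-1)^{\alpha_{2v}}$. Hence the coefficient of $z^\ell$ in $\Lambda_\aa(h)$ is $\prod_v d_v!$ times the coefficient of $\prod_v u_v^{d_v}$ in
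$$
h_0(u_1,-u_1,u_2,-u_2,\ldots)=\prod_{\text{edges }v<v'}(u_{v'}-u_v).
$$
A term of this product chooses one endpoint of each edge. It has the required exponents exactly when the edges choosing their left endpoint form a perfect matching, and its sign is then $(-1)^g$. By Step 1 we can evaluate $\Lambda_\aa(h)$ at $z=0,1,\ldots,\ell$, and so recover the number of perfect matchings.
\end{proof}

\begin{remark}
When all the $a_i$ are negative integers, $|\Lambda_\aa(h)|$ counts the matchings that cover one side of a convex bipartite graph. Liu and Meng \cite{LM} recently proved that counting perfect matchings is $\SP$-complete for a subclass of these graphs. Their theorem could replace Step 2.
\end{remark}

\section{Characterizing the tractable classes: proof of Theorem~\ref{thm:dichotomy}}
\label{sec:classification}

The \emph{incidence poset} of a simple graph consists of its vertices and edges, with each edge placed above its two endpoints. We use the theorem of Dittmer and Pak \cite{DP} that counting linear extensions of incidence posets of graphs is $\SP$-complete. The same then holds for the duals of these posets.

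\begin{lemma}
\label{lem:three}
If $Q$ is a subposet of no $N_k$, then at least one of these classes consists entirely of $Q$-free posets: the interval orders, the incidence posets, and the duals of incidence posets.
\end{lemma}

\begin{proof}
Suppose that $Q$ is a subposet of a member of each class. Then $Q$ has no $3$-element chain, so its subposets correspond to the induced subgraphs of its Hasse diagram, which is bipartite.

No element of $Q$ is above three others, and no element is below three others. No two elements are above the same two elements. Hence every component of the Hasse diagram is a path, or a cycle of length at least $6$.

Since $Q$ has no $\mathbf2+\mathbf2$, at most one component has an edge, and that component is a path with at most four vertices. Any such poset of height two is a subposet of $N$. So $Q$ is a subposet of some $N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
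If $Q$ is a subposet of $N_k$, then every $Q$-free poset is $N_k$-free, and Corollary~\ref{cor:maj} applies. Otherwise, by Lemma~\ref{lem:three}, the $Q$-free posets include a class for which the problem is $\SP$-hard, either by Proposition~\ref{prop:interval} or by \cite{DP}. Membership in $\SP$ is clear.
\end{proof}

\section{Lower bounds: proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

The argument uses the decomposition of monotone circuits into balanced products \cite{JS,Valiant2}, applied to the independent sets of an expander as in \cite{BCMS}. We include the details.

Let $\Gamma$ be obtained from a cubic expander graph \cite{HLW} by subdividing every edge once, and let $V$ be its vertex set. Thus $\Gamma$ is bipartite, has maximum degree $3$, and can be taken arbitrarily large. There is an absolute constant $\epsilon>0$ such that every partition of $V$ into two parts of size at least $|V|/3$ is crossed by at least $\epsilon|V|$ edges.

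Give each vertex $v$ two variables $\xi_v$ and $\eta_v$. Encode a subset $S\subseteq V$ by the monomial $\prod_{v\in S}\xi_v\prod_{v\notin S}\eta_v$.

\begin{lemma}
\label{lem:expander}
Let $\Psi$ be a polynomial with nonnegative coefficients whose monomials encode exactly the independent sets of $\Gamma$. Then every monotone circuit for $\Psi$ has size $2^{\Omega(|V|)}$.
\end{lemma}

\begin{proof}
Discard the gates that do not contribute to the output. Since there is no cancellation, each remaining gate computes a homogeneous polynomial. Walk back from the output, always passing to an input of larger degree, until the degree is at most $2|V|/3$. The polynomial $g$ computed there has degree greater than $|V|/3$.

Replacing this gate by zero gives a smaller circuit computing some $\Psi'$, where $\Psi=\Psi'+gh$ and $h$ has nonnegative coefficients. Repeating this, we write $\Psi$ as a sum of such products $gh$, with at most one for each gate.

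Fix one nonzero product. All of its monomials occur in $\Psi$. So there is a set $X\subseteq V$, of size $\deg g$, such that the monomials of $g$ encode subsets of $X$ and those of $h$ encode subsets of $V\setminus X$. For an edge $uv$ with $u\in X$ and $v\notin X$, either $\xi_u$ does not occur in $g$ or $\xi_v$ does not occur in $h$. Hence there is a set $W$ of at least $\epsilon|V|/3$ vertices that is avoided by every independent set encoded in $gh$.

Now choose a random independent set, by marking each vertex independently with probability $\frac12$ and keeping the marked vertices with no marked neighbour. Each vertex is kept with probability at least $\frac1{16}$. These events are mutually independent for vertices at pairwise distance at least $3$, and $W$ contains at least $|W|/10$ such vertices. So the random set is encoded in $gh$ with probability at most $(15/16)^{\epsilon|V|/30}$. Every independent set is encoded in some product, which gives the bound.
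\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:three}, it suffices to treat each of the three classes listed there. In each case we find a naturally labelled $P$ with $O(|V|)$ elements such that $\Phi_{P,m}$ specializes to a polynomial $\Psi$ as in Lemma~\ref{lem:expander}. The specialization only renames variables or sets them to $0$ or $1$, so it does not increase circuit size.

For incidence posets and their duals, let $P$ have Hasse diagram $\Gamma$, and let $m=1$. Given $f:P\to\{0,1\}$, let $S$ consist of the lower elements with $f=0$ and the upper elements with $f=1$. Then $f$ is a $P$-partition exactly when $S$ is independent.

For interval orders, number the vertices of $\Gamma$ as $1,\ldots,|V|$, with one side of the bipartition first. Take a chain $c_1<\cdots<c_{|V|}$, and for each edge $v<v'$ add an element $y$ with $c_v<y<c_{v'}$. As in Section~\ref{sec:interval}, this is an interval order. Let $m=2|V|+1$ and write $\bar f:=m-f$, so that $\bar f$ is weakly order-preserving. By setting the other variables to zero, require that
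$$
\bar f(c_v)\in\{2v,\,2v+1\},\qquad \bar f(y)\in\{2v,\,2v'+1\}.
$$
Set the surviving variables of the elements $y$ to $1$. Let $S$ consist of the first-side vertices with $\bar f(c_v)=2v+1$ and the second-side vertices with $\bar f(c_v)=2v$. The relations of the chain always hold. The element $y$ has a permitted value if and only if $v$ and $v'$ are not both in $S$. So the sets $S$ that occur are exactly the independent sets.
\end{proof}

\section{Other questions}
\label{sec:questions}

\subsection{Several forbidden subposets}
Theorem~\ref{thm:dichotomy} treats a single forbidden subposet. With several there are further tractable classes. One is the class of forests with duplications, which is defined by three forbidden subposets \cite[\S 10]{FR} and contains every $N_k$.

\begin{problem}
Determine the finite sets of posets whose exclusion allows $|\LLL(P)|$ to be computed in polynomial time.
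\end{problem}

\subsection{The rings}
Our computation of Hilbert series does not produce the free resolutions requested in \cite[\S 12]{FR}. However, Proposition~\ref{prop:wide} comes from a partition of a monomial basis, and it involves no signs.

\begin{question}
For $N_k$-free $P$, does this partition come from a filtration of $\III_P$ by submodules, from which one can build a resolution?
\end{question}

\end{document}
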